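\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\de}{\partial}
\newcommand{\ii}{\mathrm{i}}

\title[Finite irreducible conformal modules for $K'_4$]{A short proof of the classification of finite irreducible conformal modules for $K'_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Bagnoli and Caselli, of the singular vectors in finite Verma modules over the annihilation superalgebra $\mathcal A(K'_4)$, and hence of the finite irreducible modules over the conformal superalgebra $K'_4$. The proof uses two quadratic Casimir elements and the leading term of a singular vector. Up to a symmetry, it requires the action of one odd operator on seven monomials.
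\end{abstract}

\maketitle

\section{Introduction}

The superalgebra $K'_4$ is the member with four odd variables of the contact series in the list of finite simple conformal superalgebras of Fattori and Kac \cite{FK}. The study of finite irreducible modules over these superalgebras was begun by Cheng and Kac \cite{CK}. Cheng and Lam \cite{CL} treated $K_2$, $K_3$ and $K_4$, and Boyallian, Kac and Liberati \cite{BKL} treated $K_n$ in general. The case of $K'_4$ was settled by Bagnoli and Caselli \cite{BC}, and the irreducible modules were then realized by Bagnoli \cite{B}.

In all these works one passes to the annihilation superalgebra and looks for singular vectors in its finite Verma modules. For $\g=\mathcal A(K'_4)$, a central extension of $K(1,4)_+$, the main theorem of \cite{BC} lists four families of singular vectors of degree 1, four families of degree 2 and two vectors of degree 3, and asserts that there are no others. The proof in \cite{BC} computes the $\lambda$-action on a Verma module, extracts systems of equations for all components of a singular vector, and solves them case by case. When the central element acts by zero it appeals to \cite{BKL}.

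We reprove this theorem in full (Theorem \ref{main}) without these computations. There are two tools. First, $U(\g)$ contains two quadratic elements which act by scalars on every Verma module. They single out coordinates $(p,q)$ on weights in which the ten cases become one statement: the degenerate Verma modules are indexed by the pairs of nonzero integers $(p,q)\neq(-1,-1)$. Second, half of $\g_1$ acts on the \emph{leading term} of a vector, which lies in $U(\g_{<0})$. The weight spaces of each homogeneous component of $U(\g_{<0})$ have dimension at most 4, so only a few scalar equations are left. The value of the central element plays no special role.

Both tools have precedents. That a singular vector is determined by its leading term is a standard fact, used for $E(5,10)$ by Cantarini and Caselli \cite{CC}. Our two halves of $\g_1$ correspond to the two small $N=4$ subalgebras used in \cite[Section 7]{CL}. Our quadratic elements are modelled on the Casimir element of $D(2,1;\alpha)$, which Poletaeva \cite{P} embedded in a central extension of $K'(1,4)$. Hu and L\"u \cite{HL} recently used Casimir and Pfaffian elements in a simplicity criterion for tensor modules over the centerless contact superalgebras; for cuspidal modules over the central extension see \cite{MMZ}. None of these results is assumed in the proof of Theorem \ref{main}.

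Section 2 recalls the general theory. In Section 3 we compute the brackets we need, and in Section 4 we set up the two tools. In Section 5 we state the classification and bound the degree. Sections 6, 7 and 8 deal with degrees 2, 3 and 1.

\section{Preliminaries on conformal superalgebras}

Let $R$ be a conformal superalgebra with $\lambda$-bracket $[f_\lambda g]=\sum_j\frac{\lambda^j}{j!}f_{(j)}g$. Its \emph{annihilation superalgebra} is $\mathcal A(R)=R[y]/(\de+\de_y)R[y]$, with
\begin{equation}\label{ann}
[fy^m,gy^n]=\sum_j\binom mj (f_{(j)}g)\,y^{m+n-j}.
\end{equation}
It has the derivation $[\de,fy^m]=-mfy^{m-1}$.

Let $\g=\bigoplus_{j\ge-2}\g_j$ be a graded Lie superalgebra and $F$ a finite-dimensional irreducible $\g_0$-module, with $\g_{>0}$ acting by zero. The associated \emph{finite Verma module} is
\[
\Ind(F)=U(\g)\otimes_{U(\g_{\geq0})}F=U(\g_{<0})\otimes F .
\]
We grade it by giving $F$ degree $0$ and $\g_{-j}$ degree $j$. A vector is \emph{singular} if $\g_{>0}$ annihilates it. Singular vectors form a graded $\g_0$-submodule.

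The following general facts are used only in Corollary \ref{cor}.

\begin{prop}\label{general}
\begin{enumerate}
\item \textup{(\cite{CK})} An $R$-module is the same as a module over $\C\de\ltimes\mathcal A(R)$ in which, for each $f\in R$, every vector is killed by $fy^n$ for $n\gg0$.
\item \textup{(\cite[Theorem 3.1]{CL})} Suppose that $\g$ contains a grading element, and an element $\Theta\in\g_{-2}$ with $[\Theta,\g_j]=\g_{j-2}$ for all $j\geq0$. Let $V$ be an irreducible $\g$-module, finitely generated over $\C[\Theta]$, in which every vector is killed by $\g_j$ for $j\gg0$. Then $V$ is a quotient of a finite Verma module.
\end{enumerate}
\end{prop}

\section{The annihilation superalgebra of $K'_4$}

Let $\bigwedge(4)$ be the Grassmann algebra on $\xi_1,\dots,\xi_4$, with monomial basis $\xi_I$. Put $\xi_*=\xi_1\xi_2\xi_3\xi_4$ and $\de_i=\de/\de\xi_i$. We write $|f|$ for the degree of a monomial $f$, and $\int f$ for the coefficient of $\xi_*$ in $f$. The conformal superalgebra $K_4=\C[\de]\otimes\bigwedge(4)$ is defined by
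\[
[f_\lambda g]=(|f|-2)\de(fg)+(-1)^{|f|}\sum_i\de_if\,\de_ig+\lambda(|f|+|g|-4)fg .
\]
Its derived subalgebra $K'_4$ is freely generated over $\C[\de]$ by $\de\xi_*$ and the $\xi_I$ with $|I|\leq3$. Hence $\g=\mathcal A(K'_4)$ has the basis
\[
t^m\xi_I:=\xi_Iy^m\ \ (|I|\le3),\qquad t^m\xi_*:=-\tfrac1{m+1}(\de\xi_*)y^{m+1},\qquad C:=(\de\xi_*)y^0,
\]
where $m\ge0$. It is graded by $\deg t^m\xi_I=2m+|I|-2$ and $\deg C=0$. The element $C$ is central because $(\de\xi_*)_{(0)}=0$, and \eqref{ann} reads
\begin{equation}\label{br}
\begin{split}
[t^mf,t^ng]={}&\big(n(2-|f|)-m(2-|g|)\big)t^{m+n-1}fg+(-1)^{|f|}t^{m+n}\sum_i\de_if\,\de_ig\\
&+\delta_{m+n,0}\,(|f|-2)\Big(\int fg\Big)C .
\end{split}
\end{equation}
The last term records $(|f|-2)\de(fg)y^0$; the rest is the contact bracket of $K(1,4)_+$. The element $t$ is a grading element.

From now on $\wedge$ denotes the Grassmann product, and juxtaposition of elements of $\g$ denotes the product in $U(\g)$. With $\ii=\sqrt{-1}$, put $\theta=-2\xi_\emptyset\in\g_{-2}$ and, as in \cite{BC},
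\[
w_{11}=\xi_2+\ii\xi_1,\quad w_{12}=-\xi_4+\ii\xi_3,\quad w_{21}=\xi_4+\ii\xi_3,\quad w_{22}=\xi_2-\ii\xi_1 .
\]
We abbreviate these four elements to $a,b,c,d$, in this order. In these variables $a\wedge b\wedge c\wedge d=-4\xi_*$ and
\[
\sum_i\de_if\,\de_ig=2(\de_af\,\de_dg+\de_df\,\de_ag-\de_bf\,\de_cg-\de_cf\,\de_bg).
\]
So the only nonzero brackets in $\g_{<0}$ are
\begin{equation}\label{cliff}
[a,d]=\theta,\qquad [b,c]=-\theta .
\end{equation}

By \eqref{br}, the substitution $\xi_4\mapsto-\xi_4$, $C\mapsto-C$ is an automorphism $\sigma$ of $\g$. It fixes $a,d,\theta,t$ and exchanges $b$ and $c$. Put
\[
e_x=\tfrac12a\wedge b,\quad f_x=-\tfrac12c\wedge d,\quad h_x=\tfrac12(b\wedge c-a\wedge d),\quad z_x=t-C,\quad H_x=h_x+z_x,
\]
\[
L_x=\tfrac14t^2+\tfrac12\xi_*\in\g_2,\qquad X_{ij}=[L_x,w_{ij}]\in\g_1 .
\]
\emph{A subscript $y$ always denotes the image under $\sigma$ of the element with subscript $x$.} We also put $Y_{ij}=[L_y,w_{ij}]=\sigma(X_{ji})$.

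The triples $(e_x,h_x,f_x)$ and $(e_y,h_y,f_y)$ span commuting copies of $\mathfrak{sl}_2$. Their sum is $\so(4)$, and $\g_0=\so(4)\oplus\C t\oplus\C C$. They act on $w_{ij}$ as $x_1\de_{x_2}$, $x_1\de_{x_1}-x_2\de_{x_2}$, $x_2\de_{x_1}$ and their analogues in $y$ act on $x_iy_j$. Explicitly,
\[
e_x:c\mapsto a,\ d\mapsto b;\quad f_x:a\mapsto c,\ b\mapsto d;\quad e_y:b\mapsto a,\ d\mapsto c;\quad f_y:a\mapsto b,\ c\mapsto d .
\]
Since $L_x$ and $L_y$ commute with $\so(4)$, the $X_{ij}$ and the $Y_{ij}$ transform as the $w_{ij}$ do. Together they form a basis of $\g_1$. A \emph{highest weight vector} is a vector killed by $e_x$ and $e_y$.

\begin{lem}\label{table}
The brackets of the $X_{ij}$ with $\g_{<0}$ are as follows. Those of the $Y_{ij}$ are obtained by applying $\sigma$.
\[
\begin{array}{c|ccccc}
 &a&b&c&d&\theta\\ \hline
X_{22}&H_x&0&2f_x&0&-2d\\
X_{21}&0&-H_x&0&-2f_x&-2c\\
X_{12}&-2e_x&0&h_x-z_x&0&-2b\\
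X_{11}&0&2e_x&0&z_x-h_x&-2a
\end{array}
\]
\end{lem}

\begin{proof}
By \eqref{br}, $X_{22}=-\frac12td-\frac14b\wedge c\wedge d$, where $td\in\g_1$ is the product of the polynomials $t$ and $d$. The brackets of $td$ with $a,b,c,d,\theta$ are
\[
a\wedge d-2t,\quad b\wedge d,\quad c\wedge d,\quad 0,\quad 4d,
\]
and those of $b\wedge c\wedge d$ are
\[
-2b\wedge c+4C,\quad -2b\wedge d,\quad 2c\wedge d,\quad 0,\quad 0 .
\]
This gives the first row. Apply $\ad e_y$ and $\ad e_x$ to get the others.
\end{proof}

\begin{lem}\label{gen}
A vector killed by $\g_1$ is singular. In particular, a highest weight vector killed by $X_{22}$ and $Y_{22}$ is singular.
\end{lem}

\begin{proof}
We have $[t\xi_i,t^nf]=(n+|f|-2)t^n\xi_i\wedge f-t^{n+1}\de_if$. Taking $f=\xi_i\wedge\xi_I$ with $i\notin I$ gives $-t^{n+1}\xi_I$. Taking $f=\de_i\xi_*$ gives $(n+1)t^n\xi_*$. Hence $\g_j=[\g_1,\g_{j-1}]$ for $j\ge2$. Finally, $\g_1$ is generated by $X_{22}$ and $Y_{22}$ under $\ad e_x$ and $\ad e_y$.
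\end{proof}

\section{Verma modules}

Let $\mu=(m,n,\mu_t,\mu_C)$ with $m,n\in\Z_{\geq0}$ and $\mu_t,\mu_C\in\C$. Let $F$ be the irreducible $\g_0$-module of highest weight $\mu$ with respect to $h_x,h_y,t,C$. It has the basis
\[
v_{ij}=x_1^{m-i}x_2^i\,y_1^{n-j}y_2^j\qquad(0\le i\le m,\ 0\le j\le n).
\]
Put $U=U(\g_{<0})$ and $M=M(\mu)=\Ind(F)=U\otimes F$. We write $gv$ for $g\otimes v$. Define
\[
p=1-\mu_t+\mu_C,\qquad q=1-\mu_t-\mu_C,\qquad \alpha=m+1-p,\qquad\beta=n+1-q .
\]
Then $z_x,z_y,H_x,H_y$ act on $v_{00}$ by $1-p,\,1-q,\,\alpha,\,\beta$. Twisting $M$ by $\sigma$ gives $M(n,m,\mu_t,-\mu_C)$, so it exchanges $m,p,\alpha$ with $n,q,\beta$.

The \emph{weight} of an element of $U$ means its weight for $\ad h_x,\ad h_y$. The algebra $U$ is free over $\C[\theta]$, and $U/\theta U=\bigwedge\g_{-1}$. Let $V(i,j)$ be the irreducible $\so(4)$-module of highest weight $(i,j)$. Then
\begin{equation}\label{wedge}
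\textstyle\bigwedge^0\cong\bigwedge^4\cong V(0,0),\qquad \bigwedge^1\cong\bigwedge^3\cong V(1,1),\qquad\bigwedge^2\cong V(2,0)\oplus V(0,2).
\end{equation}
So the weights of the component $U_k$ of degree $k$ are $(\pm1,\pm1)$ if $k$ is odd. They are among $(0,0)$, $(\pm2,0)$, $(0,\pm2)$ if $k$ is even.

Our first tool is the element $\Omega_x=Q_x-2(P_x+\theta L_x)$ of $U(\g)$, where
\[
Q_x=(h_x+1)^2+4f_xe_x-(z_x-1)^2,\qquad P_x=aX_{22}-bX_{21}-cX_{12}+dX_{11}.
\]

\begin{prop}\label{casimir}
The elements $\Omega_x$ and $\Omega_y$ act on $M$ by the scalars $(m+1)^2-p^2$ and $(n+1)^2-q^2$, respectively.
\end{prop}

\begin{proof}
Each of $Q_x$, $P_x$, $\theta L_x$ commutes with $\g_0$. For $P_x$ this follows from the $\so(4)$-invariance of $a\otimes d-b\otimes c-c\otimes b+d\otimes a$. By \eqref{cliff} and Lemma \ref{table},
\[
[Q_x,a]=2aH_x+4ce_x,\qquad [P_x,a]=aH_x+2ce_x-\theta X_{11},\qquad[\theta L_x,a]=\theta X_{11}.
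\]
So $\Omega_x$ commutes with $a$, hence with $\g_{-1}$, hence with $\g_{\le0}$. Now $M=U(\g_{\le0})v_{00}$, and $\Omega_xv_{00}=Q_xv_{00}=((m+1)^2-p^2)v_{00}$. Apply $\sigma$ to treat $\Omega_y$.
\end{proof}

Our second tool is the \emph{leading term} $\bar u=u_{00}\in U$ of a vector $u=\sum u_{ij}v_{ij}\in M$. The map $u\mapsto\bar u$ identifies $U$ with $M/N$, where $N=U\otimes(f_xF+f_yF)$.

\begin{lem}\label{lead}
\begin{enumerate}
\item A highest weight vector of $M$ is determined by its leading term.
\item The subspace $N$ is stable under $\g_{<0}$, under $\mathfrak b=\langle h_x,h_y,t,C,f_x,f_y\rangle$, and under $X_{21},X_{22},Y_{12},Y_{22}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equations $e_xu=e_yu=0$ give $(i+1)u_{i+1,j}=-[e_x,u_{ij}]$ and $(j+1)u_{i,j+1}=-[e_y,u_{ij}]$.

(2) Stability under $\g_{<0}$ and $\mathfrak b$ is clear. Let $Z$ be one of the four odd elements. It kills $F$, and $[Z,\g_{-1}]\subset\mathfrak b$ by Lemma \ref{table}. Since $Zwu=[Z,w]u-wZu$ for $w\in\g_{-1}$, induction on the degree gives $ZN\subset N$.
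\end{proof}

All these elements therefore act on $U=M/N$, and we denote this action by a dot. The subalgebra $\g_{<0}$ acts by left multiplication, $f_x$ and $f_y$ act by the adjoint action, and the four odd elements kill $1$. If $g\in U_k$ has weight $(r,s)$, then
\begin{equation}\label{H}
H_x\cdot g=(\alpha+r-k)g,\qquad H_y\cdot g=(\beta+s-k)g .
\end{equation}
Put $X=X_{21}$ and $Y=Y_{12}$. The next lemma contains the seven monomials mentioned in the abstract.

\begin{lem}\label{seven}
We have $X\cdot bd=(2-\alpha)d$. For $g\in\{d,ad,da\}$ we have
\[
X\cdot bcg=(4-\alpha)cg,\qquad X\cdot cbg=(\alpha-2)cg+\begin{cases}2\theta c&\text{if }g=da,\\0&\text{otherwise.}\end{cases}
\]
The same formulas hold for $Y$ after exchanging $b$ with $c$ and $\alpha$ with $\beta$.
\end{lem}

\begin{proof}
The second row of the table gives $X\cdot d=X\cdot ad=0$ and $X\cdot da=-2c$. For any $g$ it also gives
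\[
X\cdot bg=-H_x\cdot g-b(X\cdot g),\qquad X\cdot cg=-c(X\cdot g).
\]
Hence $X\cdot bd=-H_x\cdot d$, and
\[
X\cdot bcg=-H_x\cdot cg+bc(X\cdot g),\qquad X\cdot cbg=c(H_x\cdot g)+cb(X\cdot g).
\]
For our three elements $g$, \eqref{H} gives $H_x\cdot g=(\alpha-2)g$ and $H_x\cdot cg=(\alpha-4)cg$. It remains to use $c^2=0$ and $cbc=-\theta c$.
\end{proof}

\section{Singular vectors}

For nonzero integers $p,q$ put
\[
M_{p,q}=M\Big(|p|-1,\ |q|-1,\ 1-\frac{p+q}2,\ \frac{p-q}2\Big).
\]
This agrees with the meaning of $p$ and $q$ in Section 4.

\begin{thm}[Bagnoli--Caselli]\label{main}
The module $M(\mu)$ contains a nonzero singular vector of positive degree if and only if it is one of the modules $M_{p,q}$ with $(p,q)\ne(-1,-1)$. In that case its highest weight singular vectors of positive degree are the multiples of the vector in the following table, where the digit in the label is the degree.
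\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
 &(p,q)&\text{range}&\text{vector}\\ \hline
\mathrm{1a}&(m+1,\,n+1)&m,n\ge0&av_{00}\\
\mathrm{1b}&(-m-1,\,n+1)&m\ge1,\ n\ge0&cv_{00}-av_{10}\\
\mathrm{1c}&(-m-1,\,-n-1)&m,n\ge1&dv_{00}-bv_{10}-cv_{01}+av_{11}\\
\mathrm{1d}&(m+1,\,-n-1)&m\ge0,\ n\ge1&bv_{00}-av_{01}\\ \hline
\mathrm{2a}&(-1,\,n+1)&m=0,\ n\ge0&acv_{00}\\
\mathrm{2b}&(m+1,\,-1)&m\ge0,\ n=0&abv_{00}\\
\mathrm{2c}&(-m-1,\,-1)&m\ge2,\ n=0&dcv_{00}+(ad+cb)v_{10}-abv_{20}\\
\mathrm{2d}&(-1,\,-n-1)&m=0,\ n\ge2&dbv_{00}+(ad+bc)v_{01}-acv_{02}\\ \hline
\mathrm{3a}&(-2,\,-1)&m=1,\ n=0&adcv_{00}+cbav_{10}\\
\mathrm{3b}&(-1,\,-2)&m=0,\ n=1&adbv_{00}+bcav_{01}
\end{array}
\]
In particular, there are no nonzero singular vectors of degree greater than $3$.
\end{thm}

These are the vectors $\vec m_{1a},\dots,\vec m_{3b}$ of \cite[Section 6]{BC}; for 2d note that $ad+bc=-(da+cb)$. Each pair of nonzero integers other than $(-1,-1)$ occurs exactly once in the table. The degree of the vector is the least $k>0$ such that $p+k$ and $q+k$ are both nonzero, and its weight is the highest weight of $M_{p+k,q+k}$.

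\begin{cor}\label{cor}
\begin{enumerate}
\item Each $M(\mu)$ has a unique irreducible quotient $I(\mu)$. It equals $M(\mu)$ unless $M(\mu)=M_{p,q}$ with $(p,q)\ne(-1,-1)$.
\item Up to parity, the finite irreducible $K'_4$-modules are the $I(\mu)$, with $\de$ acting as $\theta/4+\gamma$ for some $\gamma\in\C$. Distinct pairs $(\mu,\gamma)$ give non-isomorphic modules.
\item Up to scalars and parity, the nonzero morphisms of positive degree between finite Verma modules are the maps $M_{p+k,q+k}\to M_{p,q}$ defined by the table. The composition of any two of them is zero.
\end{enumerate}
\end{cor}

\begin{proof}
Submodules of $M(\mu)$ are graded by $t$, and the proper ones are those with no component of degree $0$. The lowest component of a nonzero submodule consists of singular vectors, and a singular vector of positive degree generates a proper submodule. This gives (1).

By \eqref{br}, $\Theta=\theta/4$ satisfies the hypothesis of Proposition \ref{general}(2), and $\de-\Theta$ is central in $\C\de\ltimes\g$. By Schur's lemma it acts by a scalar $\gamma$ on an irreducible module. So (2) follows from Proposition \ref{general}, since $F$ is recovered from $I(\mu)$ as its top $t$-eigenspace.

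Morphisms correspond to highest weight singular vectors. A nonzero composition would give two such vectors of different positive degrees in one Verma module. This proves (3).
\end{proof}

We turn to the proof of Theorem \ref{main}. The highest weight singular vectors form a graded subspace, stable under $h_x$ and $h_y$. So \emph{from now on $u\ne0$ is a highest weight singular vector of $M$, of degree $k>0$ and of weight $(m+r,n+s)$ for $h_x,h_y$.} Then $m+r\geq0$ and $n+s\ge0$. By Lemma \ref{lead}, $\bar u$ is a nonzero element of $U_k$ of weight $(r,s)$, and it determines $u$.

\begin{lem}\label{basic}
\begin{enumerate}
\item We have
\begin{equation}\label{cas}
r(2m+2+r)=k(2p+k),\qquad s(2n+2+s)=k(2q+k).
\end{equation}
\item Every element $f_x^if_y^j\cdot\bar u$ is killed by $X$, $Y$, $X_{22}$ and $Y_{22}$.
\item If $a\bar u=0$, then $\alpha=k-r$ and $\beta=k-s$.
\end{enumerate}
\end{lem}

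\begin{proof}
(1) As $u$ is singular, $\Omega_xu=Q_xu=((m+r+1)^2-(p+k)^2)u$. Compare with Proposition \ref{casimir}, and do the same for $\Omega_y$.

(2) This element is the leading term of the singular vector $f_x^if_y^ju$.

(3) We have $H_x=X_{22}a+aX_{22}$ and $H_y=Y_{22}a+aY_{22}$, so $H_x\cdot\bar u=H_y\cdot\bar u=0$. Apply \eqref{H}.
\end{proof}

\begin{lem}\label{nonzero}
We have $(r,s)\ne(0,0)$.
\end{lem}

\begin{proof}
Suppose that $r=s=0$. Then $k$ is even, and \eqref{cas} gives $p=q=-k/2$. Thus $\alpha=m+1+k/2$ and $\beta=n+1+k/2$, so
\begin{equation}\label{ineq}
|k-\alpha|<\alpha,\qquad|k-\beta|<\beta .
\end{equation}
Since $U_{k+4}=\theta^{k/2}U_4$, we can write $\theta^2\bar u=\theta^{k/2}g$ with $0\neq g\in U_4$ of weight $(0,0)$. That weight space is spanned by $\theta^2,\theta ad,\theta bc,bcad$, so by \eqref{cliff}
\[
g=(\lambda_1bc+\lambda_2cb)\,ad+(\lambda_3bc+\lambda_4cb)\,da .
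\]
Apply $X$ to $\theta^2\bar u=\theta^{k/2}g$, using $[X,\theta^j]=-2j\theta^{j-1}c$ and $X\cdot\bar u=0$. We get
\[
\theta\,(X\cdot g)=(k-4)cg=(4-k)\,\theta c(\lambda_1ad+\lambda_3da).
\]
Cancel $\theta$, use Lemma \ref{seven} with $2\theta c=2c(ad+da)$, and compare the coefficients of $cad$ and $cda$. This gives the first line below, and $Y$ gives the second:
\begin{align*}
(k-\alpha)\lambda_1+(\alpha-2)\lambda_2+2\lambda_4&=0,&(k-\alpha)\lambda_3+\alpha\lambda_4&=0,\\
(k-\beta)\lambda_2+(\beta-2)\lambda_1+2\lambda_3&=0,&(k-\beta)\lambda_4+\beta\lambda_3&=0 .
\end{align*}
By \eqref{ineq}, the equations on the right force $\lambda_3=\lambda_4=0$. Hence $ag=0$, so $a\bar u=0$, and $\alpha=\beta=k$ by Lemma \ref{basic}(3). The equations on the left now give $k=2$, so $m=n=0$. Then $u$ is an $\so(4)$-invariant in $U_2v_{00}$, hence a multiple of $\theta v_{00}$ by \eqref{wedge}. This contradicts $a\bar u=0$.
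\end{proof}

\begin{prop}\label{bound}
We have $k\le3$.
\end{prop}

\begin{proof}
Write $u=\theta^ju'$ with $u'\notin\theta M$. The image of $u'$ in $M/\theta M=\bigwedge\g_{-1}\otimes F$ is a nonzero highest weight vector of weight $(m+r,n+s)$ in $\bigwedge^{k-2j}\g_{-1}\otimes F$. Since $\bigwedge^4\g_{-1}\otimes F\cong F$ over $\so(4)$, Lemma \ref{nonzero} gives $k-2j\le3$.

Suppose that $j>0$. For $w\in\g_{-1}$ and $Z=[L_x,w]$, Lemma \ref{table} gives
\[
0=Zu=\theta^{j-1}(\theta Zu'-2j\,wu').
\]
So $\g_{-1}$ kills the image of $u'$, which forces $k-2j=4$. This is a contradiction. Hence $j=0$ and $k\le3$.
\end{proof}

It remains to show, for $k=1,2,3$, that $\mu$ and $\bar u$ are as in the table, and that the vectors in the table are highest weight singular vectors. The automorphism $\sigma$ exchanges 2a with 2b, 2c with 2d, and 3a with 3b.

\section{Singular vectors of degree $2$}

Let $k=2$. By Lemma \ref{nonzero} and the symmetry $\sigma$ we may assume that $(r,s)=(0,\pm2)$. Then $\bar u$ is a multiple of $ac$ or of $bd$. Since $f_y^2\cdot ac=2bd$, Lemma \ref{basic}(2) gives $X\cdot bd=0$ in both cases. So $\alpha=2$ by Lemma \ref{seven}. Equations \eqref{cas} give $p=-1$ and $q=\pm(n+1)$, whence $m=\alpha+p-1=0$. For $s=2$ this is case 2a. For $s=-2$ we have $n\ge2$, and this is case 2d.

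For the converse it is enough to check 2b and 2c, using Lemma \ref{gen}. Here $n=0$ and $\beta=2$. Write $v_i=v_{i0}$, so that
\begin{equation}\label{F}
e_xv_i=iv_{i-1},\quad f_xv_i=(m-i)v_{i+1},\quad H_xv_i=(\alpha-2i)v_i,\quad H_yv_i=2v_i,
\end{equation}
and $e_y,f_y$ kill $F$. The element $e_y$ commutes with $ab$, $dc$ and $ad+cb$. The element $e_x$ commutes with $ab$, and
\[
[e_x,dc]=bc+da=-(ad+cb),\qquad[e_x,ad+cb]=2ab .
\]
So both vectors are highest weight vectors.

The brackets of $Y_{22}$ with $a,b,c,d$ are $H_y,2f_y,0,0$. As $H_y$ kills $bv_i$ and $dv_i$, the element $Y_{22}$ kills each of $abv_i$, $adv_i$, $cbv_i$, $dcv_i$. Finally,
\begin{align*}
X_{22}\,abv_i&=(\alpha-2i)\,bv_i,&X_{22}\,dcv_0&=-2m\,dv_1,\\
X_{22}\,adv_1&=(\alpha-4)\,dv_1,&X_{22}\,cbv_1&=2dv_1+2(m-1)\,bv_2 .
\end{align*}
Hence $X_{22}$ kills 2b, where $\alpha=0$, and 2c, where $\alpha=2m+2$.

\section{Singular vectors of degree $3$}

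Let $k=3$, so that $r,s\in\{\pm1\}$. By \eqref{wedge}, $U_3$ is the sum of two copies of $V(1,1)$. So $g=f_x^{(r+1)/2}f_y^{(s+1)/2}\cdot\bar u$ is nonzero of weight $(-1,-1)$, and $g$ determines $\bar u$. Write $g=\lambda_1bcd+\lambda_2cbd$. By Lemma \ref{seven}, the equations $X\cdot g=Y\cdot g=0$ read
\begin{equation}\label{three}
(4-\alpha)\lambda_1+(\alpha-2)\lambda_2=0,\qquad(\beta-2)\lambda_1+(4-\beta)\lambda_2=0 .
\end{equation}
The determinant is $2(6-\alpha-\beta)$, so $\alpha+\beta=6$.

If $(r,s)=(1,1)$, then $a\bar u=0$, because $(2,2)$ is not a weight of $U$. Lemma \ref{basic}(3) then gives $\alpha=\beta=2$, a contradiction. By symmetry we may thus assume that $r=-1$, so that $m\ge1$. Equations \eqref{cas} become
\[
3\alpha=4m+8,\qquad 3\beta=(3-s)(n+1)+4 .
\]
So $\alpha\ge4$ and $\beta\ge2$. As $\alpha+\beta=6$, both are equalities, which means $m=1$, $s=1$, $n=0$ and $(p,q)=(-2,-1)$. Now \eqref{three} gives $\lambda_2=0$. Since $f_y\cdot adc=-bcd$, the leading term $\bar u$ is a multiple of $adc$. This is case 3a.

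Conversely, consider $adcv_0+cbav_1$, and use \eqref{F} with $m=1$ and $\alpha=4$. Both summands are killed by $e_y$, and $e_x$ sends their sum to $a(bc+cb+\theta)v_0=0$. Moreover,
\begin{align*}
X_{22}\,adcv_0&=2adv_1,&X_{22}\,cbav_1&=2(da+bc+cb)v_1=-2adv_1,\\
Y_{22}\,adcv_0&=H_y\,dcv_0=0,&Y_{22}\,cbav_1&=-2cbv_1+2cbv_1=0 .
\end{align*}
So the vector 3a is singular by Lemma \ref{gen}.

\section{Singular vectors of degree $1$}

Let $k=1$. Then $\bar u$ is a multiple of $a$, $b$, $c$ or $d$, according to the weight $(r,s)=(\pm1,\pm1)$. Equations \eqref{cas} say that $p=r(m+1)$ and $q=s(n+1)$. Together with $m+r\ge0$ and $n+s\ge0$, this gives cases 1a--1d.

Conversely, let $v$ be one of the vectors 1a--1d. It is visibly killed by $e_x$ and $e_y$. Since $p=r(m+1)$, both $\Omega_x$ and $Q_x$ act on $v$ by zero. Also $L_xv=0$ for reasons of degree. Hence
\[
0=P_xv=a\,(X_{22}v)-b\,(X_{21}v)-c\,(X_{12}v)+d\,(X_{11}v).
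\]
The vectors $X_{ij}v$ lie in $F$, so they all vanish. In the same way all $Y_{ij}v$ vanish, and $v$ is singular by Lemma \ref{gen}. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{B} Bagnoli L., \textit{Computation of the homology of the complexes of finite Verma modules for $K'_4$}, arXiv:2108.00458.
\bibitem{BC} Bagnoli L., Caselli F., \textit{Classification of finite irreducible conformal modules for $K'_4$}, arXiv:2103.16374.
\bibitem{BKL} Boyallian C., Kac V.G., Liberati J., \textit{Irreducible modules over finite simple Lie conformal superalgebras of type K}, J. Math. Phys. 51 (2010); arXiv:1003.4420.
\bibitem{CC} Cantarini N., Caselli F., \textit{Low degree morphisms of $E(5,10)$-generalized Verma modules}, Algebr. Represent. Theory 23 (2020), 2131--2165.
\bibitem{CK} Cheng S.-J., Kac V.G., \textit{Conformal modules}, Asian J. Math. 1 (1997), 181--193; erratum, 2 (1998), 153--156.
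\bibitem{CL} Cheng S.-J., Lam N., \textit{Finite conformal modules over $N=2,3,4$ superconformal algebras}, J. Math. Phys. 42 (2001), 906--933.
\bibitem{FK} Fattori D., Kac V.G., \textit{Classification of finite simple Lie conformal superalgebras}, J. Algebra 258 (2002), 23--59.
\bibitem{HL} Hu J., L\"u R., \textit{Simple modules over the contact superconformal algebras $\mathcal K(n)$ for $n\geq4$}, arXiv:2612.11114.
\bibitem{MMZ} Mart\'inez C., Mathieu O., Zelmanov E., \textit{Cuspidal modules over superconformal algebras of rank $\geq1$}, arXiv:2505.20974.
\bibitem{P} Poletaeva E., \textit{Embedding of the Lie superalgebra $D(2,1;\alpha)$ into the Lie superalgebra of pseudodifferential symbols on $S^{1|2}$}, arXiv:0709.0083.
\end{thebibliography}

\end{document}
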